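# Sign-Symmetric SAT without Szemerédi's Theorem and without SETH

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lagerkvist and Wahlström arranged the sign-symmetric Boolean constraint languages in a hierarchy according to their partial polymorphisms. We give short, self-contained proofs of their main structural theorem and their main lower bound.

The structural theorem says that a language with no partial near-unanimity polymorphism defines all clauses, all 1-in-$k$ constraints, or all counting constraints modulo some prime. Its original proof uses Szemerédi's theorem. We show that the three outcomes are the three possible shapes of an additive submonoid of $\mathbb N$.

The lower bound concerns constraints given by extension oracles, and originally assumed SETH. Two brief probabilistic arguments prove it unconditionally, with exponents at least as large. In particular, 2-edge-SAT can be solved in time $O^*(2^{n/2})$ and requires $\Omega(2^{0.2075n})$ oracle queries.

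## 1 Introduction

For a set $\Gamma$ of Boolean relations, $\mathrm{SAT}(\Gamma)$ asks whether a conjunction of constraints from $\Gamma$ on $n$ variables has a solution. Some infinite languages, such as the 1-in-$k$ constraints of all arities, admit algorithms running in time $O^*(c^n)$ with $c<2$. For the language of all clauses, the strong exponential-time hypothesis (SETH) [4] rules this out. Which property of $\Gamma$ accounts for the difference? And when an improvement exists, how large can it be?

Lagerkvist and Wahlström [7] studied these questions for *sign-symmetric* languages, in which constraints may contain negated variables and constants. They designate no single main theorem. We treat both the structural theorem that they identify as the main technical challenge of their classification, and the bounds on running time that they highlight in their abstract.

### 1.1 The algebraic setting

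Definitions that introduce no new variables, called *qfpp-definitions*, preserve the exponent of a running time. Their power is governed by the partial operations that preserve the language [5]. For sign-symmetric languages, the operations of interest are the partial, self-dual and idempotent (*pSDI*) ones.

The minimal non-trivial pSDI-operations fall into *levels* $k=2,3,\dots$. Level 2 consists of the partial 2-edge operation $e_2$. Each level $k\ge3$ runs from the partial near-unanimity operation $\mathrm{nu}_k$, through operations such as the partial $k$-edge operation $e_k$, to the $k$-universal operation $\mathrm u_k$. We write $\mathrm{Inv}(f)$ for the set of relations preserved by $f$, and $\mathrm{Inv}(f)$-SAT for the corresponding problem. The case $f=e_2$ is called 2-edge-SAT.

### 1.2 Results and organisation

Section 3 rederives the hierarchy and proves the structural theorem [7, Section 3.3.1].

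**Theorem 1.** *Let $\Gamma$ be a sign-symmetric language that is preserved by no $\mathrm{nu}_k$, $k\ge3$. Then at least one of the following holds.*

1. *$\Gamma$ qfpp-defines all $k$-clauses, for every $k$.*
2. *$\Gamma$ qfpp-defines $x_1+\dots+x_k=1$, for every $k$.*
3. *For some prime $p$, $\Gamma$ qfpp-defines $x_1+\dots+x_k\equiv c\pmod p$, for every $k$ and $c$.*

Section 5 proves the lower bound [7, Section 5.4] in the following stronger form. Logarithms are to base 2.

**Theorem 2.** *Let $f$ be a minimal non-trivial pSDI-operation on level $k$, with $r$ arguments, none of them redundant. Put*
$$\gamma(f)=1-\frac{\log(k+1)}{r-1}.$$
*For $n\ge3$, every bounded-error randomised algorithm for $\mathrm{Inv}(f)$-SAT in the extension oracle model makes at least $2^{\gamma(f)n}/(48n)$ queries on some instance with $n$ variables and two constraints.*

The exponents compare as follows.

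| Operation | $r$ | Stated in [7], under randomised SETH | Theorem 2, unconditional |
|---|---|---|---|
| $e_2$ | $3$ | $\approx1/7.28$ | $1-\frac12\log3\approx1/4.82$ |
| $e_3$ | $4$ | $1/3$ | $1/3$ |
| $\mathrm{nu}_k$, $k\ge4$ | $k$ | $1-\Theta(\frac{\log k}{k})$ | $1-\frac{\log(k+1)}{k-1}$ |
| $e_k$, $k\ge4$ | $k+1$ | $1-\Theta(\frac{\log k}{k})$ | $1-\frac{\log(k+1)}{k}$ |
| $\mathrm u_k$, $k\ge4$ | $2^k-1$ | $1-\Theta(\frac{\log k}{k})$ | $1-\frac{\log(k+1)}{2^k-2}$ |

The exponent $\gamma(f)$ is positive except for $f=\mathrm{nu}_3$, whose SAT problem is 2-SAT. The reduction in [7] has the extra feature that its oracles are efficiently computable, and Section 5.2 recovers this too.

For the two-sided bound on 2-edge-SAT we also need the algorithm of [7], which Section 4 presents in condensed form. We do not revisit the other algorithms of [7] or its reduction from Subset Sum.

### 1.3 Notes on the proofs

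The original proof of Theorem 1 examines an arbitrary large symmetric relation. It separates three cases according to the density of the accepted weights and the arithmetic progressions among them, and handles the dense case with Szemerédi's theorem [12]. We instead take the *smallest* definable set of weights containing 1. Minimality forces this set to be $1+M$, where $M$ is closed under addition. The outcome can then be read off from $\gcd M$.

The original lower bound pads a CNF formula with random parity bits. It needs a separate probability calculation for each type of operation, a construction of oracles, and SETH. We instead find a large set all of whose subsets are preserved by $f$, split it in two, and hide one common point in the two parts. One calculation covers every operation.

### 1.4 Related work

Several ingredients come from [7]: the description of minimal operations as paddings of $\mathrm{nu}_k$, the symmetrisation in Lemma 6, the shifting and grouping in Lemma 5, and the use of a set whose subsets are all invariant. Our comparisons are with the arXiv text; we have not compared against the journal version [8]. We know of no earlier proof of Theorem 1 that avoids Szemerédi's theorem, and of no earlier unconditional form of Theorem 2.

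The probabilistic tools are standard. Lemma 9 is the deletion method. For $e_2$ it gives the classical bound for $(2,1)$-separating systems; see Körner [6] and Randriambololona [11]. Lemma 10 is a sensitivity argument for randomised decision trees, in the manner of Nisan [9]. Lemma 12 adapts Komlós's count for intersecting codes (see [1]), which Plagne and Schmid [10] extended to $k$ disjoint codewords.

An October 2026 preprint of OpenAI claims a subexponential algorithm for $k$-SAT; see Dias and Lima [2] for an account. If it is correct, SETH is false and bounds conditional on it are vacuous. We make no use of this claim, and Theorems 1 and 2 are unaffected by it.

## 2 Preliminaries

We write $\mathbb N=\{0,1,2,\dots\}$ and $[k]=\{1,\dots,k\}$. Boolean tuples are added as vectors over $\mathbb F_2$, and $|x|$ is the Hamming weight of $x$. Two tuples are *disjoint* if their supports are.

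### 2.1 Sign-symmetric languages

A language is *sign-symmetric* if it is closed under negating an argument and under substituting a constant for an argument. A substituted argument is removed, as in the proofs of [7]. A *qfpp-definition* over $\Gamma$ is a conjunction of constraints from $\Gamma$ and equalities, with no auxiliary variables.

Call a relation *definable* if it is the solution set of a finite conjunction of constraints from $\Gamma$ whose arguments are variables, negated variables or constants. Definable relations are closed under conjunction, and under substituting literals or constants for variables.

For sign-symmetric $\Gamma$, definable relations are qfpp-definable, because negations and constants can be absorbed into the relations. A constraint with no variables is dropped if true and replaced by $(x)\wedge(\neg x)$ if false. These two unary relations lie in $\Gamma$ whenever some $R\in\Gamma$ is neither empty nor full, as will be the case below. To obtain them, take two neighbouring tuples of which $R$ contains exactly one, and substitute their common entries.

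### 2.2 Extension oracles

An *extension oracle* for $R$ receives values for some of the arguments and reports whether they extend to a tuple of $R$. In the Boolean case, a query is thus a subcube, and the answer says whether the subcube meets $R$. In the *extension oracle model*, these oracles are the only access to the relations. Bounded error means error probability at most $1/3$.

### 2.3 Partial operations

A partial operation $f$ acts on tuples coordinatewise, and the result is defined if it is defined in every coordinate. It *preserves* $R$ if every defined result on tuples of $R$ lies in $R$. For a set $P$ of operations, $\mathrm{Inv}(P)$ consists of the relations preserved by all of them.

A Boolean partial operation $f$ is *pSDI* if $f(0,\dots,0)=0$ and, whenever $f(x)$ is defined, $f(\bar x)$ is defined and equals $1-f(x)$. It is *trivial* if it is a subfunction of a projection. It is *minimal non-trivial* if it is non-trivial and all its proper pSDI subfunctions are trivial.

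An argument is *redundant* if it equals another argument throughout the domain. Deleting it does not change $\mathrm{Inv}(f)$, so we assume there are no redundant arguments.

The operation $\mathrm{nu}_k$, $k\ge3$, is defined on the $k$-tuples with at most one deviating entry, and returns the majority value. The $(k+1)$-ary operation $e_k$, $k\ge2$, returns $y$ on $(x,x,y,\dots,y)$, on $(x,y,x,y,\dots,y)$, and on the tuples with $x$ in one position $i\ge4$ and $y$ elsewhere. It is undefined on all other tuples.

## 3 Structure of Sign-Symmetric Languages

We first describe what an application of a pSDI-operation looks like. The hierarchy follows from this description, and we then turn to Theorem 1.

### 3.1 Minimal pSDI-operations

Let $f$ be an $r$-ary pSDI-operation, and let $c_1,\dots,c_k$ be the non-constant tuples that it maps to 0. Its domain then has $2k+2$ elements. For each argument $j$ put $I_j=\{i\in[k]:c_i[j]=1\}$, and let $\mathcal I(f)=\{I_1,\dots,I_r\}$. Given pairwise disjoint tuples $d_1,\dots,d_k$, write $d_I=\sum_{i\in I}d_i$.

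**Lemma 3.** *We have $f(t_1,\dots,t_r)=t$ if and only if there are pairwise disjoint tuples $d_1,\dots,d_k$ such that $t_j=t+d_{I_j}$ for all $j$.*

*Proof.* By self-duality, the equation is equivalent to $f(t_1+t,\dots,t_r+t)=0$. This says that, in each coordinate, the $r$ entries form either the zero tuple or one of the $c_i$. Let $d_i$ mark the coordinates where they form $c_i$. Conversely, if $t_j+t=d_{I_j}$ for all $j$, then the entries form $c_i$ on the support of $d_i$, and the zero tuple outside these supports. ∎

The operation $f$ is trivial exactly when some $I_j$ is empty. Removing $c_i$ and $\bar c_i$ from the domain leaves a trivial operation exactly when some $I_j\subseteq\{i\}$. Hence $f$ is minimal non-trivial if and only if $\mathcal I(f)$ contains all singletons and does not contain $\emptyset$. In that case $k$ is its *level*.

Level 1 is impossible, since $c_1$ would be constant. On level 2 we must have $\{1,2\}\in\mathcal I(f)$, since otherwise $c_2=\bar c_1$. Thus $r\ge3$ for every minimal non-trivial operation.

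The family $\mathcal I(\mathrm{nu}_k)$ consists of the singletons, and $\mathcal I(e_k)$ consists of the singletons and $\{1,2\}$. The operation $\mathrm u_k$ is the one whose family consists of all non-empty subsets of $[k]$.

**Corollary 4.** *If $f$ is minimal non-trivial on level $k\ge3$, then $\mathrm{Inv}(\mathrm{nu}_k)\subseteq\mathrm{Inv}(f)\subseteq\mathrm{Inv}(\mathrm u_k)$. A sign-symmetric language not preserved by $\mathrm u_k$ qfpp-defines all $k$-clauses.*

*Proof.* By Lemma 3, $f$ fails to preserve $R$ exactly when there are $t\notin R$ and disjoint $d_1,\dots,d_k$ with $t+d_I\in R$ for all $I\in\mathcal I(f)$. A witness for one family is a witness for each subfamily, which gives the inclusions. Given a witness, the constraint
$$R(t+x_1d_1+\dots+x_kd_k)\tag{1}$$
has a literal or a constant in each argument, because the $d_i$ are disjoint. For $f=\mathrm u_k$ it is the clause $x_1\vee\dots\vee x_k$, and negating variables gives the other clauses. ∎

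### 3.2 Languages with no partial near-unanimity operation

Fix $\Gamma$ as in Theorem 1. Call a set $S\subseteq\mathbb N$ *definable* if the relation $\{x\in\{0,1\}^n:|x|\in S\}$ is definable for every $n\ge1$. We need two facts about such sets.

**Lemma 5.** *Every intersection of definable sets is definable. If $S$ is definable, then so is $\{w\in\mathbb N:a+bw\in S\}$, for all integers $a\ge0$ and $b\ge1$.*

*Proof.* There are only finitely many $n$-ary relations, so in each arity an intersection is a finite conjunction. For the second claim, take the relation for $S$ of arity $a+bn$. Put the constant 1 in $a$ arguments, and put each of $x_1,\dots,x_n$ in $b$ arguments. ∎

**Lemma 6.** *Some definable set contains 1 but not 0.*

*Proof.* For each $k\ge3$, some $R\in\Gamma$ is not preserved by $\mathrm{nu}_k$. The constraint (1) then accepts all unit vectors and rejects the zero vector. Its conjunction over all permutations of $x_1,\dots,x_k$ is a symmetric relation $R_k$ with the same two properties. Let $S_k$ be the set of weights accepted by $R_k$.

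Decide whether $0,1,2,\dots$ belong to $S$ in turn, each time keeping infinitely many $k$ for which $S_k$ agrees with all decisions so far. Then $1\in S$ and $0\notin S$. For each $n$ there is a $k\ge n$ such that $S_k$ and $S$ agree on $\{0,\dots,n\}$. Setting $k-n$ arguments of $R_k$ to 0 defines the $n$-ary relation for $S$. ∎

*Proof of Theorem 1.* Let $S$ be the intersection of all definable sets containing 1. By Lemmas 5 and 6, $S$ is definable, $1\in S$ and $0\notin S$. Write $S=1+M$, where $0\in M\subseteq\mathbb N$.

For $a\in M$, the set $\{w:a+w\in S\}$ is definable and contains 1, so it contains $S$. This says that $a+M\subseteq M$. Hence **$M$ is closed under addition.**

If $M=\{0\}$, then $S=\{1\}$, which is outcome 2. Otherwise let $g=\gcd M$. Then $M$ contains all sufficiently large multiples of $g$. (The differences of elements of $M$ form the group $g\mathbb Z$, so $ug$ and $(u+1)g$ lie in $M$ for some $u\ge0$. Every integer $j\ge u^2$ is a non-negative integer combination of $u$ and $u+1$.)

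*Case $g=1$.* The complement of $S$ is finite and contains 0. Let $a$ be its largest element. Then $\{w:a+w\in S\}=\{1,2,3,\dots\}$ is definable. This gives the positive clauses of all arities, and negating variables gives outcome 1.

*Case $g>1$.* Take a sufficiently large $a\in S$. Then, for $v\in\mathbb N$, we have $a+v\in S$ if and only if $g\mid v$. For a prime $p$ dividing $g$, the set $\{w:a+(g/p)w\in S\}=p\mathbb N$ is therefore definable. Its shifts give all residue classes modulo $p$, which is outcome 3. ∎

**Section summary.** The least definable set of weights containing 1 is a single point, is cofinite, or is eventually a residue class with modulus greater than 1. These cases give 1-in-$k$ constraints, clauses and modular counting, respectively.

## 4 The Upper Bound for 2-edge-SAT

The following is the algorithm of [7, Section 4.1], a meet-in-the-middle procedure in the style of Horowitz and Sahni [3]. It works over any fixed finite domain $D$, with $e_2$ given by $e_2(x,x,y)=e_2(x,y,x)=y$.

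**Theorem 7.** *Satisfiability of constraints preserved by $e_2$ can be decided in time $O^*(|D|^{n/2})$ in the extension oracle model.*

*Proof.* Split the variables into a left and a right half, and write the tuples of each constraint $R$ as pairs $(a,b)$ accordingly. If $(a,b),(a,b'),(a',b)\in R$, then applying $e_2$ gives $(a',b')\in R$. So two left parts with a common extension have the same extensions.

Let $\rho(a)$ and $\lambda(b)$ be the lexicographically first extensions of $a$ and $b$. Each can be found, or shown not to exist, with polynomially many queries. When both exist,
$$(a,b)\in R\iff\rho(a)=\rho(\lambda(b)),$$
since each side holds exactly when $a$ and $\lambda(b)$ have the same extensions.

Discard every half-assignment that has no extension in some constraint. Label each remaining left half by its values $\rho(a)$, one per constraint, and each remaining right half by its values $\rho(\lambda(b))$. Solutions are exactly the left-right pairs with equal labels, and sorting finds such a pair if there is one. ∎

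An explicit list of tuples supports extension queries, so the same bound holds for that representation.

## 5 Lower Bounds

Call $C\subseteq\{0,1\}^n$ *free* for a set $P$ of partial operations if every subset of $C$ belongs to $\mathrm{Inv}(P)$. We show that large free sets exist, and that each of them yields a lower bound.

Throughout, $f$ is minimal non-trivial, with level $k$, arity $r$ and $\gamma=\gamma(f)$. A *configuration* is a set $\{t+d_I:I\in\mathcal I(f)\}$ in which $d_1,\dots,d_k$ are pairwise disjoint and non-zero. It has exactly $r$ points. There are at most $(k+1)^n$ choices of $(d_1,\dots,d_k)$, since each coordinate lies in one of the $k$ supports or in none.

**Lemma 8.** *A set that contains no configuration is free for $f$.*

*Proof.* Write a defined application of $f$ to points of the set as in Lemma 3. Some $d_i$ must be zero. As $\{i\}\in\mathcal I(f)$, the output $t=t+d_i$ is one of the inputs. ∎

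### 5.1 Unconditional bounds in the extension oracle model

**Lemma 9.** *Some $C\subseteq\{0,1\}^n$ with $|C|\ge2^{\gamma n}/4$ is free for $f$.*

*Proof.* Select each point independently with probability $q=\frac12(k+1)^{-n/(r-1)}$. Then delete one point from each fully selected configuration. There are at most $2^n(k+1)^n$ configurations, so the expected number of points remaining is at least
$$q2^n-q^r2^n(k+1)^n=q2^n\bigl(1-2^{-(r-1)}\bigr)\ge\tfrac12q2^n=\tfrac14\,2^{\gamma n}.$$
Some outcome attains this size, and it is free by Lemma 8. ∎

**Lemma 10.** *Let $n\ge3$, and let $C\subseteq\{0,1\}^n$ be non-empty and free for $P$. Every bounded-error algorithm for $\mathrm{Inv}(P)$-SAT in the extension oracle model makes at least $|C|/(12n)$ queries on some instance with $n$ variables and two constraints.*

*Proof.* Split $C$ uniformly at random into two parts. A subcube containing at least $2n$ points of $C$ misses one of the parts with probability at most $2\cdot4^{-n}$. There are $3^n$ subcubes, and $2(3/4)^n<1$. So we can fix a split $C=A\cup B$ in which every such subcube meets both parts, and name the parts so that $|B|\ge|C|/2$.

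For $z\in B$, consider the instances
$$\Phi=A(x)\wedge B(x),\qquad\Phi_z=(A\cup\{z\})(x)\wedge B(x).$$
All are instances of $\mathrm{Inv}(P)$-SAT, because $C$ is free. The instance $\Phi$ is unsatisfiable, and each $\Phi_z$ is satisfiable.

A query distinguishes $\Phi$ from $\Phi_z$ only if its subcube contains $z$ and misses $A$. By the choice of the split, any one query does so for fewer than $2n$ points $z$.

Suppose the algorithm makes at most $T$ queries on $\Phi$. For each fixed choice of its random bits, the runs on $\Phi$ and $\Phi_z$ then coincide for all but at most $2nT$ points $z$. By averaging, there is a $z$ for which the two runs differ with probability at most $2nT/|B|$. The acceptance probabilities on $\Phi$ and $\Phi_z$ differ by at least $1/3$. Hence $T\ge|B|/(6n)\ge|C|/(12n)$. ∎

*Proof of Theorem 2.* Apply Lemma 10 to the set given by Lemma 9. ∎

The theorem of [7] also has a general clause. It states that, for any $P$, a universal padding formula with about $cn$ random parity bits added to $n$ variables yields the exponent $1/(c+1)$. Such a formula is a set of $2^n$ points on which every defined application returns one of its inputs. It is therefore free, and Lemma 10 gives this clause unconditionally as well.

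### 5.2 Efficiently computable oracles

The oracles in Lemma 10 need not be efficiently computable. This subsection, which is not needed for Theorem 2, shows that the SETH-based bounds also hold with efficient oracles. The reduction is that of [7], stated for an arbitrary linear map.

**Theorem 11.** *Let $0<\beta\le1$. Suppose a randomised polynomial-time procedure, given $n$, outputs an injective linear map $E:\mathbb F_2^n\to\mathbb F_2^N$ with $N=(1/\beta+o(1))n$, whose image is free for $P$ with probability at least $9/10$ for large $n$. Under randomised SETH, $\mathrm{Inv}(P)$-SAT on $N$ variables has no $O^*(2^{(\beta-\varepsilon)N})$ algorithm for any $\varepsilon>0$, even if the oracles are given as polynomial-size circuits.*

*Proof.* Given a CNF formula on $n$ variables, replace each clause $K$ by the relation $R_K=\{E(x):x\text{ satisfies }K\}$. Apply all these relations to the same $N$ variables. Since $E$ is injective, satisfiability is preserved. If the image of $E$ is free, then every $R_K$ lies in $\mathrm{Inv}(P)$.

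A subcube meets $R_K$ exactly when, for some literal of $K$, there is an $x$ that makes the literal true and has $E(x)$ in the subcube. For each literal this is a system of linear equations, so the oracle runs in polynomial time.

An algorithm as in the statement, stopped at its time bound, would thus decide CNF-SAT in time $O^*(2^{(1-\varepsilon/\beta+o(1))n})$ with error at most $1/3+1/10$. Repetition reduces the error, contradicting randomised SETH. ∎

**Lemma 12.** *For $f=e_k$ with $k\ge2$, and for $f=\mathrm{nu}_k$ with $k\ge4$, such a procedure exists with $\beta=\gamma(f)$.*

*Proof.* Put $N=\lceil(n+3)/\gamma\rceil$ and $m=\lceil(1-\gamma)N\rceil+2$. Let $H$ be a uniformly random $m\times N$ matrix over $\mathbb F_2$. Its kernel has dimension at least $N-m\ge n$, so Gaussian elimination gives an injective linear map $E$ into the kernel.

If the kernel contains a configuration, then it contains the $r-1$ differences $d_I+d_1$, for $I\in\mathcal I(f)\setminus\{\{1\}\}$. These are $d_1+d_2,\dots,d_1+d_k$, together with $d_2$ when $f=e_k$. They are linearly independent, because the $d_i$ are disjoint and non-zero.

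For fixed $d_1,\dots,d_k$, all these differences therefore lie in the kernel with probability $2^{-m(r-1)}$. A union bound shows that the kernel contains a configuration with probability at most
$$(k+1)^N2^{-m(r-1)}\le2^{-2(r-1)}\le\tfrac1{16}.$$
If it contains none, the image of $E$ is free by Lemma 8. ∎

By Corollary 4, the bound for $\mathrm{nu}_k$ passes to every operation on level $k\ge4$. The general clause of [7] is Theorem 11 with $E$ the map that appends the parity bits.

**Section summary.** Every bound in [7, Section 5.4] holds unconditionally when relations are accessed only through their oracles. Each also holds under randomised SETH when the oracles are given as small circuits.

## 6 Discussion and Conclusions

Theorem 1 rests on the fact that the least definable set of weights containing 1 is a translate of a monoid. Theorem 2 rests on one count of configurations and one union bound over subcubes.

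Two questions remain. First, Theorems 2 and 7 place the optimal exponent for 2-edge-SAT in the oracle model between $1-\frac12\log3$ and $\frac12$. Larger free sets would raise the lower bound, but the best construction we know of improves on Lemma 9 only marginally [11].

Second, Theorem 2 shows that an oracle algorithm for $\mathrm{Inv}(\mathrm u_k)$-SAT can save at most $\log(k+1)/(2^k-2)$ in the exponent. Our arguments do not decide whether any saving is possible for $k\ge3$, and they give no lower bound for explicitly listed relations.
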